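\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}{Condition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\bJ}{\bm{J}}
\newcommand{\bh}{\bm{h}}
\newcommand{\bsig}{\bm{\sigma}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Optimal concentration of multi-overlaps\\ for random ferromagnets and random field models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study systems of $n$ Ising spins with independent random couplings of total variance $O(n)$ and non-negative truncated two-point functions. They include the dilute $p$-spin ferromagnets and the random field Ising model with random bonds. We prove that, at every temperature, the total (thermal and quenched) variance of the multi-overlap of $k$ replicas, integrated over a uniform magnetic field, is $O(k/\sqrt n)$. The previous bound, due to Barbier, Chan and Macris, is of order $n^{-1/8}$, needs an additional Poisson perturbation, and excludes fields of both signs. Removing these two restrictions answers two questions of those authors. Our bound is optimal in $n$, already for the dilute $p$-spin ferromagnet with $p\ge3$, and it is optimal in $k$ for $k\le\sqrt n$. We also characterize the fixed values of the field at which all multi-overlaps concentrate exponentially fast. The main tool is an inequality that bounds displacements of the local magnetizations by a relative entropy.
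\end{abstract}

\tableofcontents

\section{Introduction}

A disordered spin system is usually described by comparing independent samples, or replicas, from one realization of its Gibbs measure. For $n$ Ising spins and $k$ replicas the basic statistic is the multi-overlap (overlap for short) $Q_k=\frac1n\sum_{i=1}^n\sigma_i^{(1)}\cdots\sigma_i^{(k)}$. Its Gibbs average is the $k$th moment of the empirical law of the local magnetizations. On sparse graphs the cavity method uses this whole law as its order parameter \cite{MM}. Replica symmetry in the strong sense therefore means that every $Q_k$ concentrates, under the Gibbs average $\la-\ra$ and the disorder average $\E$ together.

Ferromagnets are expected to have this property at all temperatures, but most results concern $Q_2$. Krzakala, Ricci-Tersenghi and Zdeborov\'a \cite{KRZ} used the Fortuin--Kasteleyn--Ginibre (FKG) inequality to bound the spin glass susceptibility of the random field Ising model (RFIM) by the ferromagnetic one. Chatterjee \cite{Cha} proved that $Q_2$ concentrates in the Gaussian RFIM for almost all parameters. Itoi and Utsunomiya \cite{IU} obtained concentration of $Q_2$, without a rate, for short-range FKG models with general disorder at almost every temperature and uniform field. The more recent papers \cite{IS,LSS} on random field models also deal with two replicas.

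Overlaps of all orders were treated by Barbier, Chan and Macris \cite{BCM}, which is the work closest to ours. They assume that all couplings and fields are non-negative, so that the Griffiths--Kelly--Sherman (GKS) inequalities hold. They add a uniform field $h$ and a Poisson number of fields of strength $h_1\in(0,1]$ at random sites, with intensity proportional to a parameter $\alpha$. At the best scaling of this intensity their main theorem reads
\begin{equation}\label{eq:BCM}
\int dh\int d\alpha\;\E\big\la(Q_k-\E\la Q_k\ra)^2\big\ra\le\frac{4k^2\sqrt{5C_P+40}}{(\tanh h_1)^k}\;n^{-1/8},
\end{equation}
where $C_P$ measures the size of the disorder and the integrals run over compact subintervals of $(0,1)$. For $k=1$ they obtain the rate $n^{-1/3}$. They ask whether the Poisson perturbation can be dropped, and whether the result extends to FKG systems such as the RFIM. Concentration of all overlaps was later proved, again with perturbations, in optimal Bayesian inference \cite{BP} and for log-concave measures \cite{BPS}. Neither setting contains the ferromagnets, for which \eqref{eq:BCM} is the best bound we know of.

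We answer both questions affirmatively and find the optimal rate. Our only correlation assumption is that truncated two-point functions are non-negative, which follows from either GKS or FKG. With no Poisson perturbation we prove
\[
\int dh\;\E\big\la(Q_k-\E\la Q_k\ra)^2\big\ra\le\frac{2k}{n}+32k\sqrt{\frac{C_P}{n}}\,.
\]
The exponent $1/2$ is attained by the dilute $p$-spin ferromagnet with $p\ge3$, the central example of \cite{BCM}. This model has a first order transition, as predicted for $p=3$ in \cite{FMRWZ}, and we show that the transition field varies from sample to sample by order at least $n^{-1/2}$. A second example shows that the factor $k$ is also necessary. Finally we remove the integral over $h$. For light-tailed disorder with a limiting pressure, all overlaps concentrate exponentially at a given field if and only if this pressure is differentiable there.

The proof of \eqref{eq:BCM} extracts the overlaps one at a time from a series generated by the Poisson perturbation. We proceed differently. We show that changing the Hamiltonian by $\Delta$ in supremum norm moves the local magnetizations no further than a shift of $h$ by $t$ does, up to a total error of order $\Delta/t$. This places between $\la Q_k\ra$ and its shifted version a Lipschitz function of the disorder, which concentrates. Several ingredients are classical. Obtaining concentration from a transport--entropy inequality is Marton's idea \cite{Mar}. The path used to prove our entropy inequality is the one behind the Lov\'asz extension \cite{Lov}, and the Lipschitz envelope is McShane's \cite{McS}. Comparing derivatives with difference quotients is the usual convexity argument, see \cite[Lemma~4]{BCM}; we gain by letting the step depend on $h$. For the observable conjugate to a parameter, the link between differentiability and exponential concentration is well known \cite{Ell,AC}. Here differentiability in the single variable $h$ controls overlaps of every order.

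We do not address the replica symmetric formula for the pressure. Our results also do not contain that of \cite{Cha}, which holds at zero uniform field, a value that may be exceptional for us.

Section~\ref{sec:models} contains the setting and the theorems. The upper bounds are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. The appendix collects standard inequalities.

\section{Positively correlated spin models and overlap concentration}\label{sec:models}

Let $\bsig\in\{-1,1\}^n$ and write $\sigma_X=\prod_{i\in X}\sigma_i$ for $X\subset\{1,\dots,n\}$. Given real couplings $\bJ=(J_X)$ and fields $\bh\in\R^n$, the Hamiltonian is
\[
\mathcal H(\bsig)=-\sum_XJ_X\sigma_X-\sum_{i=1}^nh_i\sigma_i\,.
\]
The inverse temperature is absorbed in the parameters. Only $\bJ$ is random, and random fields are included in it as the couplings $J_{\{i\}}$. We write $\mathcal Z(\bh)$ for the partition function, $\mu_{\bJ,\bh}$ for the Gibbs measure, $\la-\ra_{\bh}$ for the average over independent replicas, and $m_i(\bh)=\la\sigma_i\ra_{\bh}$. A scalar argument $h$ stands for the uniform field $(h,\dots,h)$. The pressure and its mean are $P_n(h)=\frac1n\ln\mathcal Z(h)$ and $p_n(h)=\E P_n(h)$. The symbols $\E$, $\Prob$ and $\Var$ refer to the disorder.

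Our first assumption is Condition~1 of \cite{BCM}.

\begin{condition}\label{c:var}
The $J_X$ are independent and $\sum_X\Var(J_X)\le C_Pn$.
\end{condition}

\begin{condition}\label{c:pos}
There is an open interval $I\subset\R$, possibly unbounded, such that almost surely
\[
\la\sigma_i\sigma_j\ra_{\bh}-\la\sigma_i\ra_{\bh}\la\sigma_j\ra_{\bh}\ge0\qquad\text{for all $i,j$ and all $\bh\in I^n$.}
\]
\end{condition}

In asymptotic statements $C_P$ and $I$ do not depend on $n$.

\begin{example}[Ferromagnets]\label{ex:pspin}
If all $J_X\ge0$, Condition~\ref{c:pos} holds on $I=(0,\infty)$ by GKS. In the dilute $p$-spin ferromagnet, each $X$ of size $p$ independently has $J_X=J>0$ with probability $\gamma n/\binom np$, and all other couplings vanish. Then $C_P=\gamma J^2$ is admissible. Mixtures of finitely many values of $p$ are covered in the same way.
\end{example}

\begin{example}[Random field models]\label{ex:rfim}
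Suppose that $J_X\ge0$ for $|X|=2$, that $J_X=0$ for $|X|\ge3$, and that the $J_{\{i\}}$ have arbitrary signs. Condition~\ref{c:pos} holds on $I=\R$ by FKG. With i.i.d.\ fields and i.i.d.\ bond strengths of finite variance, Condition~\ref{c:var} holds on any graph with $O(n)$ edges and on the sparse Erd\H os--R\'enyi graph.
\end{example}

For $\phi:[-1,1]\to\R$ define
\[
M_\phi(\bJ,h)=\frac1n\sum_{i=1}^n\phi\big(m_i(h)\big).
\]
The choice $\phi(x)=x^k$ gives $\la Q_k\ra_h$. The first theorem says that the empirical law of the local magnetizations is self-averaging.

\begin{theorem}[Disorder fluctuations of the local magnetizations]\label{t:quenched}
Assume Conditions~\ref{c:var} and~\ref{c:pos}. If $\phi$ is non-decreasing and $L$-Lipschitz, then
\[
\int_Idh\,\Var\big(M_\phi(\bJ,h)\big)\le8L\,\big(\phi(1)-\phi(-1)\big)\sqrt{\frac{C_P}{n}}\,.
\]
\end{theorem}

\begin{theorem}[Total concentration of all overlaps]\label{t:total}
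Assume Conditions~\ref{c:var} and~\ref{c:pos}. For all $n,k\ge1$,
\[
\int_Idh\;\E\big\la(Q_k-\E\la Q_k\ra_h)^2\big\ra_h\le\frac{2k}{n}+32k\sqrt{\frac{C_P}{n}}\,.
\]
If all $J_X\ge0$ and $I=(0,\infty)$, the right-hand side can be replaced by $k/n+8k\sqrt{C_P/n}$.
\end{theorem}

\noindent{\bf Remark:} Theorem~\ref{t:total} also covers the perturbed Hamiltonian of \cite{BCM}. Absorbing the Poisson fields in the $J_{\{i\}}$ increases $C_P$ by at most $1$. So the left-hand side of \eqref{eq:BCM} is at most $k/n+8k\sqrt{(C_P+1)/n}$, and the average over $\alpha$ is not needed.

\medskip
Next we fix the field. For $t>0$ let
\[
\omega_n(h,t)=\frac{p_n(h+t)+p_n(h-t)-2p_n(h)}{t}\ge0\,.
\]
We call the disorder \emph{light-tailed} if there are $\lambda,K>0$, independent of $n$, such that
\begin{equation}\label{eq:light}
\sum_X\big(\E\cosh(\lambda(J_X-J_X'))-1\big)\le Kn\,,
\end{equation}
where $J'_X$ is an independent copy of $J_X$. Uniformly bounded couplings satisfying Condition~\ref{c:var} are light-tailed, and remain so if i.i.d.\ Gaussian fields are added.

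\begin{theorem}[Concentration at a fixed field]\label{t:fixed}
Assume Conditions~\ref{c:var} and~\ref{c:pos} and fix $h\in I$. For all $n,k\ge1$ and $t,u>0$ with $h\pm t\in I$,
\begin{equation}\label{eq:fixed}
\E\big\la\ind\big(|Q_k-\E\la Q_k\ra_h|\ge k\,\omega_n(h,t)+2ku\big)\big\ra_h\le2e^{-tun}+\frac{8C_P}{t^2u^2n}\,.
\end{equation}
In particular, the total variance of every $Q_k$ at the field $h$ tends to zero if
\begin{equation}\label{eq:diff}
\lim_{t\downarrow0}\,\limsup_{n\to\infty}\omega_n(h,t)=0\,.
\end{equation}
For light-tailed disorder, \eqref{eq:diff} holds if and only if for every $\varepsilon>0$ there is $c>0$ such that, for all large $n$,
\begin{equation}\label{eq:exp}
\sup_{k\ge1}\,\E\big\la\ind\big(|Q_k-\E\la Q_k\ra_h|\ge k\varepsilon\big)\big\ra_h\le e^{-cn}.
\end{equation}
\end{theorem}

\noindent{\bf Remark:} If $p_n$ converges on $I$, then \eqref{eq:diff} says that the convex limit is differentiable at $h$. It then holds for all but countably many $h$, at every temperature. This extends the result of \cite{IU} for the random field and bond-diluted lattice models from $k=2$ to all $k$. In general $p_n$ is $1$-Lipschitz, so after subtracting constants it converges along a subsequence, and the same conclusion holds along that subsequence.

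\medskip
The last theorem shows that Theorem~\ref{t:total} is sharp, and that some exceptional fields must be allowed in Theorem~\ref{t:fixed}.

\begin{theorem}[Optimality]\label{t:lower}
\begin{enumerate}
\item[(a)] For every $p\ge3$ there are $\gamma,J,c,\delta>0$ such that the following holds for the dilute $p$-spin ferromagnet. For all large $n$ there is an interval in $(0,1)$ of length $c/\sqrt n$ on which $\Var(\la Q_k\ra_h)\ge k^2\delta^{2k}$ for every $k\ge1$. In particular, for fixed $k$ the integral in Theorem~\ref{t:total} is of exact order $n^{-1/2}$.
\item[(b)] For all large $n$ and every $1\le k\le\sqrt n$ there is a pair ferromagnet in a random field which satisfies Conditions~\ref{c:var} and~\ref{c:pos} with $C_P=1$ and $I=\R$, and for which
\[
\int_0^1dh\,\Var(\la Q_k\ra_h)\ge\frac{k}{576\sqrt n}\,.
\]
\end{enumerate}
\end{theorem}

\noindent{\bf Remark:} The proofs of Theorems~\ref{t:quenched} and~\ref{t:total} and of \eqref{eq:fixed} use Condition~\ref{c:var} only through \eqref{eq:ES} below. By the Efron--Stein inequality, \eqref{eq:ES} also holds when $\bJ$ is a function of $O(n)$ independent variables, each of which changes $\bJ$ by a bounded amount in $\ell^1$. Examples are hypergraphs with a fixed number of independently placed edges, and site dilution on graphs of bounded degree. These proofs use the spins only through $|\sigma_i|\le1$, so they also apply to any single-spin measure on $[-1,1]$ for which Condition~\ref{c:pos} holds.

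\section{Proofs of the concentration bounds}\label{sec:upper}

\subsection{Preliminary remarks}

The total variance is the sum of a thermal part and a disorder part:
\begin{equation}\label{eq:split}
\E\big\la(Q_k-\E\la Q_k\ra)^2\big\ra=\E\big\la(Q_k-\la Q_k\ra)^2\big\ra+\Var(\la Q_k\ra)\,.
\end{equation}
Call $\bJ$ \emph{admissible} if the inequalities of Condition~\ref{c:pos} hold for it. The truncated two-point function equals $\partial m_i/\partial h_j$. Hence for admissible $\bJ$,
\begin{equation}\label{eq:mono}
m_i(\bh)\le m_i(\bh')\qquad\text{whenever $\bh,\bh'\in I^n$ and $\bh\le\bh'$ coordinatewise.}
\end{equation}
Lipschitz constants of functions of $\bJ$ always refer to $\|\bJ\|_1=\sum_X|J_X|$. Under Condition~\ref{c:var} (see Appendix~\ref{app:lip}),
\begin{equation}\label{eq:ES}
\Var(F(\bJ))\le C_Pn\qquad\text{for every $1$-Lipschitz $F$.}
\end{equation}

The following lemma produces the exponent $1/2$. In it the step $t$ is optimized separately for each $h$.

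\begin{lemma}[Difference quotients with an optimized step]\label{l:step}
Let $q:\R\to\R$ be non-decreasing with $q(+\infty)-q(-\infty)\le D<\infty$, and let $\eta\ge0$. Define
\[
e_+(h)=\inf_{t>0}\frac1t\Big(\eta+\int_h^{h+t}(q(s)-q(h))\,ds\Big),\qquad
e_-(h)=\inf_{t>0}\frac1t\Big(\eta+\int_{h-t}^{h}(q(h)-q(s))\,ds\Big).
\]
Then $\int_\R e_\pm(h)^2\,dh\le2\eta D$.
\end{lemma}

\begin{proof}
Replacing $q(s)$ by $-q(-s)$ exchanges the two claims, so we treat $e_+$. It is measurable, since the infimum can be restricted to rational $t$. Letting $t\to\infty$ gives $q(h)+e_+(h)\le q(+\infty)$. Put
\[
S_y=\{h:\ q(h)<y<q(h)+e_+(h)\}.
\]
By Tonelli's theorem,
\[
\int_\R e_+(h)^2\,dh=2\int_{q(-\infty)}^{q(+\infty)}dy\int_{S_y}(y-q(h))\,dh\,.
\]
Fix $y$ strictly between $q(-\infty)$ and $q(+\infty)$. Then $h_y=\sup\{s:q(s)<y\}$ is finite and $S_y\subset(-\infty,h_y]$. If $h\in S_y$ and $h<h_y$, the choice $t=h_y-h$ in the definition of $e_+$ gives
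\[
t\,(y-q(h))\le\eta+\int_h^{h_y}(q(s)-q(h))\,ds\,,\qquad\text{that is,}\qquad\int_h^{h_y}(y-q(s))\,ds\le\eta\,.
\]
The function $y-q$ is positive on $(-\infty,h_y)$. Letting $h$ decrease to $\inf S_y$ within $S_y$, we get $\int_{S_y}(y-q(s))\,ds\le\eta$. Integration over $y$ ends the proof.
\end{proof}

\subsection{Thermal fluctuations of overlaps}

The first bound below, with its proof, is \cite[Theorem~1]{BCM}. The second is needed only for Theorem~\ref{t:fixed}.

\begin{lemma}[Thermal variance and Laplace transform]\label{l:thermal}
Let $\bJ$ be admissible. Then
\begin{equation}\label{eq:thermal}
\int_Idh\,\big\la(Q_k-\la Q_k\ra_h)^2\big\ra_h\le\frac{2k}{n}\,,
\end{equation}
and $2k$ can be replaced by $k$ if $\la Q_1\ra_h\ge0$ on $I$. Moreover, if $t>0$ and $h\pm t\in I$, then
\begin{equation}\label{eq:laplace}
\ln\big\la e^{\pm tn(Q_k-\la Q_k\ra_h)}\big\ra_h\le kn\,\big(P_n(h+t)+P_n(h-t)-2P_n(h)\big).
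\end{equation}
\end{lemma}

\begin{proof}
The function $x^k$ is $k$-Lipschitz on $[-1,1]$. By admissibility,
\[
\big\la(Q_k-\la Q_k\ra)^2\big\ra=\frac1{n^2}\sum_{i,j}\big(\la\sigma_i\sigma_j\ra^k-(m_im_j)^k\big)\le\frac k{n^2}\sum_{i,j}\big(\la\sigma_i\sigma_j\ra-m_im_j\big)=\frac kn\,\frac{d\la Q_1\ra_h}{dh}\,.
\]
Integration gives \eqref{eq:thermal}.

Let $\Omega=P_n(h+t)+P_n(h-t)-2P_n(h)$ and $\bm a\in[-1,1]^n$. For $0\le s\le t$, \eqref{eq:mono} shows that both $m_i(h+s\bm a)$ and $m_i(h)$ lie in $[m_i(h-s),m_i(h+s)]$. Therefore
\begin{align}
\ln\big\la e^{t\sum_ia_i(\sigma_i-m_i(h))}\big\ra_h&=\int_0^t\sum_ia_i\big(m_i(h+s\bm a)-m_i(h)\big)\,ds\nonumber\\
&\le\int_0^t\sum_i\big(m_i(h+s)-m_i(h-s)\big)\,ds=n\Omega\,.\label{eq:linear}
\end{align}
Now use the telescoping identity
\[
n(Q_k-\la Q_k\ra)=\sum_{\ell=1}^k\sum_{i=1}^na_i^{(\ell)}\big(\sigma_i^{(\ell)}-m_i\big),\qquad a_i^{(\ell)}=m_i^{k-\ell}\,\sigma_i^{(1)}\cdots\sigma_i^{(\ell-1)}\in[-1,1]\,.
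\]
Average over the replicas in the order $k,k-1,\dots,1$. Applying \eqref{eq:linear} with $\bm a=\pm\bm a^{(\ell)}$ at each stage gives \eqref{eq:laplace}.
\end{proof}

\subsection{Disorder fluctuations: Proof of Theorem~\ref{t:quenched}}

The proof has three steps. The first two are deterministic. They show that an arbitrary change of the couplings is dominated by a shift of the field. The third turns this into a variance bound.

To avoid boundary terms, set $\bar m_i(s)=m_i(s)$ for $s\in I$, $\bar m_i(s)=1$ for $s\ge\sup I$, and $\bar m_i(s)=-1$ for $s\le\inf I$. Let $\bar M_\phi(\bJ,s)=\frac1n\sum_i\phi(\bar m_i(s))$. For admissible $\bJ$ these functions are non-decreasing on all of $\R$.

\subsubsection{Step 1: An entropy inequality for the local magnetizations}

Write $\KL(\nu\|\mu)$ for the relative entropy and $x_+=\max(x,0)$. We use the Gibbs variational inequality $\KL(\nu\|\mu)\ge\int f\,d\nu-\ln\int e^f\,d\mu$.

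\begin{lemma}[Entropy cost of moving the magnetizations]\label{l:entropy}
Let $\bJ$ be admissible and $h\in I$. Let $\nu$ be any probability measure on $\{-1,1\}^n$, and put $x_i=\int\sigma_i\,d\nu$. Then each of the two sums
\[
\sum_{i=1}^n\int_h^\infty\big(x_i-\bar m_i(s)\big)_+\,ds\qquad\text{and}\qquad\sum_{i=1}^n\int_{-\infty}^h\big(\bar m_i(s)-x_i\big)_+\,ds
\]
is at most $\KL(\nu\|\mu_{\bJ,h})$.
\end{lemma}

\begin{proof}
Fix $t>0$ with $h+t\in I$. By \eqref{eq:mono}, the set $\{s\in[0,t]:m_i(h+s)<x_i\}$ is an initial segment of $[0,t]$, possibly empty. Let $a_i$ be its length. We raise all fields at unit speed and stop the $i$th one at time $a_i$:
\[
\bh(s)=\big(h+\min(s,a_i)\big)_{i\le n}\in I^n,\qquad0\le s\le t\,.
\]
Every coordinate of $\bh(s)$ is at most $h+s$. Differentiating $\ln\mathcal Z$ along this path and using \eqref{eq:mono},
\[
\ln\big\la e^{\sum_ia_i\sigma_i}\big\ra_h=\ln\frac{\mathcal Z(\bh(t))}{\mathcal Z(\bh(0))}=\sum_i\int_0^{a_i}m_i(\bh(s))\,ds\le\sum_i\int_0^{a_i}m_i(h+s)\,ds\,.
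\]
The variational inequality with $f=\sum_ia_i\sigma_i$ now gives
\[
\KL(\nu\|\mu_{\bJ,h})\ge\sum_i\int_0^{a_i}\big(x_i-m_i(h+s)\big)\,ds=\sum_i\int_h^{h+t}\big(x_i-m_i(s)\big)_+\,ds\,.
\]
Let $h+t$ increase to $\sup I$. Beyond $\sup I$ we have $(x_i-\bar m_i(s))_+=0$, so the first bound follows.

For the second, take $h-t\in I$ and let $a_i$ be the length of $\{s\in[0,t]:m_i(h-s)>x_i\}$. The same argument applies with the path $(h-\min(s,a_i))_i$ and with $f=-\sum_ia_i\sigma_i$.
\end{proof}

\subsubsection{Step 2: Trading a change of couplings for a shift of the field}

\begin{lemma}[Comparison of two realizations]\label{l:compare}
Let $\bJ$ be admissible, let $\bJ'$ be arbitrary, and let $\phi$ be non-decreasing and $L$-Lipschitz. For all $h\in I$ and $t\in\R$,
\[
t\,M_\phi(\bJ',h)-\frac{2L}{n}\|\bJ-\bJ'\|_1\le\int_h^{h+t}\bar M_\phi(\bJ,s)\,ds\,.
\]
\end{lemma}

\begin{proof}
Take $\nu=\mu_{\bJ',h}$ in Lemma~\ref{l:entropy}. The two Hamiltonians differ by at most $\|\bJ-\bJ'\|_1$ at every configuration, and so do the logarithms of the partition functions. Hence $\KL(\nu\|\mu_{\bJ,h})\le2\|\bJ-\bJ'\|_1$. We also have $\phi(x)-\phi(y)\le L(x-y)_+$. Consequently
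\[
t\,\phi(x_i)-\int_h^{h+t}\phi(\bar m_i(s))\,ds\le
\begin{cases}
L\int_h^{h+t}(x_i-\bar m_i(s))_+\,ds&\text{if }t\ge0,\\[3pt]
L\int_{h+t}^{h}(\bar m_i(s)-x_i)_+\,ds&\text{if }t<0.
\end{cases}
\]
Average over $i$ and apply Lemma~\ref{l:entropy}.
\end{proof}

\subsubsection{Step 3: A Lipschitz envelope}

For $h\in I$ and $t\in\R$ define
\[
W_{h,t}(\bJ)=\sup_{\bJ'}\Big\{t\,M_\phi(\bJ',h)-\frac{2L}{n}\|\bJ-\bJ'\|_1\Big\}.
\]
This function is bounded. As a supremum of $(2L/n)$-Lipschitz functions it is $(2L/n)$-Lipschitz. By \eqref{eq:ES},
\begin{equation}\label{eq:varW}
\Var(W_{h,t})\le\eta^2,\qquad\eta=2L\sqrt{C_P/n}\,.
\end{equation}
The choice $\bJ'=\bJ$ gives a lower bound on $W_{h,t}$, and Lemma~\ref{l:compare} gives an upper bound. Almost surely,
\begin{equation}\label{eq:sandwich}
t\,M_\phi(\bJ,h)\le W_{h,t}(\bJ)\le\int_h^{h+t}\bar M_\phi(\bJ,s)\,ds\,.
\end{equation}

Let $q(s)=\E\bar M_\phi(\bJ,s)$. It is non-decreasing, with total increase at most $D=\phi(1)-\phi(-1)$. Put $Y=M_\phi(\bJ,h)-q(h)$. We use the left inequality of \eqref{eq:sandwich} as it stands and the right one in expectation. For every $t>0$ this yields
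\begin{align*}
tY&\le W_{h,t}-\E W_{h,t}+\int_h^{h+t}(q(s)-q(h))\,ds\,,\\
-tY&\le W_{h,-t}-\E W_{h,-t}+\int_{h-t}^{h}(q(h)-q(s))\,ds\,.
\end{align*}
The two integrals are deterministic and non-negative. Take positive parts and $L^2$ norms, use \eqref{eq:varW}, and optimize over $t$. We obtain $\|Y_+\|_2\le e_+(h)$ and $\|(-Y)_+\|_2\le e_-(h)$, with $e_\pm$ as in Lemma~\ref{l:step}. Therefore
\[
\int_Idh\,\Var\big(M_\phi(\bJ,h)\big)\le\int_\R\big(e_+(h)^2+e_-(h)^2\big)\,dh\le4\eta D=8LD\sqrt{C_P/n}\,.
\]
This proves Theorem~\ref{t:quenched}.\qed

\subsection{Proof of Theorem~\ref{t:total}}

Let $\phi_1(x)=(x_+)^k$ and $\phi_2(x)=-((-x)_+)^k$. Both are non-decreasing and $k$-Lipschitz with total increase $1$, and $x^k=\phi_1(x)-(-1)^k\phi_2(x)$. By Theorem~\ref{t:quenched},
\[
\int_Idh\,\Var(\la Q_k\ra_h)\le2\int_Idh\,\big(\Var(M_{\phi_1})+\Var(M_{\phi_2})\big)\le32k\sqrt{C_P/n}\,.
\]
If all $J_X\ge0$ and $h>0$, then $m_i\ge0$ by GKS. In that case $\la Q_k\ra=M_{\phi_1}$, and $32$ can be replaced by $8$. Both claims now follow from \eqref{eq:split} and Lemma~\ref{l:thermal}.\qed

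\subsection{Proof of Theorem~\ref{t:fixed}}

Treat $q_k=\E\la Q_k\ra_h$ as a constant and set
\[
\Psi_\pm(\bJ)=\ln\big\la e^{\pm tn(Q_k-q_k)}\big\ra_h\,.
\]
This is a difference of two log-partition functions of $k$ replicas, so $F_\pm=\Psi_\pm/(2k)$ is $1$-Lipschitz. Taking expectations in \eqref{eq:laplace} gives $\E\Psi_\pm\le ktn\,\omega_n(h,t)$. By Markov's inequality for the Gibbs measure,
\[
\big\la\ind\big(\pm(Q_k-q_k)\ge k\,\omega_n(h,t)+2ku\big)\big\ra_h\le\exp\big(\Psi_\pm-\E\Psi_\pm-2ktun\big).
\]
The right-hand side is at most $e^{-tun}$ unless $\Psi_\pm-\E\Psi_\pm\ge ktun$. So the left-hand side of \eqref{eq:fixed} is at most
\begin{equation}\label{eq:tail}
2e^{-tun}+\sum_\pm\Prob\big(F_\pm-\E F_\pm\ge tun/2\big).
\end{equation}
Chebyshev's inequality and \eqref{eq:ES} give \eqref{eq:fixed}.

Assume \eqref{eq:diff} and let $\varepsilon>0$. Choose $t$ with $h\pm t\in I$ and $\limsup_n\omega_n(h,t)<\varepsilon/2$, and take $u=\varepsilon/4$. By \eqref{eq:fixed}, the probability that $|Q_k-q_k|\ge k\varepsilon$ tends to zero. Since $\varepsilon$ is arbitrary and $|Q_k|\le1$, the total variance tends to zero. For light-tailed disorder, Lemma~\ref{l:light} shows that \eqref{eq:tail} is exponentially small, uniformly in $k$. This is \eqref{eq:exp}.

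Conversely, assume \eqref{eq:exp}; we only need the case $k=1$. In that case $\E\Psi_++\E\Psi_-=tn\,\omega_n(h,t)$. For $t\le c/2$, Jensen's inequality gives
\[
\E\Psi_\pm\le\ln\big(e^{tn\varepsilon}+e^{2tn-cn}\big)\le tn\varepsilon+\ln2\,.
\]
Thus $\limsup_n\omega_n(h,t)\le2\varepsilon$ for all small $t$, which proves \eqref{eq:diff}.\qed

\section{Proofs of the lower bounds}\label{sec:lower}

\subsection{The dilute $p$-spin ferromagnet: Proof of Theorem~\ref{t:lower}(a)}

We take $J=\beta/\gamma$ with $\gamma$ large, so that the model is close to its mean-field version and has two competing phases. We then add about $\sqrt n$ hyperedges. This changes the law of the hypergraph only moderately, but it shifts the balance between the phases by order $\sqrt n$.

\subsubsection{Step 1: The mean-field functional}

For $x\in[-1,1]$ let
\[
r(x)=\tfrac{1+x}2\ln(1+x)+\tfrac{1-x}2\ln(1-x),\qquad f_h(x)=\beta x^p+hx-r(x)\,.
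\]
Since $r(x)\ge x^2/2$ and $p\ge3$, the ratio $r(x)/x^p$ diverges as $x\downarrow0$. It therefore has a minimum $\beta_c>0$ on $(0,1]$, and a smallest minimizer $x_*>0$. Put $x_1=x_*/4$, $x_2=x_*/2$ and
\[
A=[-x_1,x_1],\qquad B=[x_2,1],\qquad C=[-1,-x_1]\cup[x_1,x_2]\,.
\]

\begin{lemma}[Two competing phases]\label{l:mf}
There are $\beta,\kappa>0$ and $0<h_-<h_+<1$ such that $\max_Cf_h\le\max_{[-1,1]}f_h-\kappa$ for all $h\in[h_-,h_+]$, and
\[
\max_Bf_{h_-}\le\max_Af_{h_-}-\kappa\,,\qquad\max_Af_{h_+}\le\max_Bf_{h_+}-\kappa\,.
\]
\end{lemma}

\begin{proof}
The function $g(x)=\beta_c|x|^p-r(x)$ is non-positive, vanishes at $x_*$, and is negative on $[x_1,x_2]$. Choose $h_+\in(0,1)$ with $g+h_+<0$ on $[x_1,x_2]$. Then choose $\beta\in(0,\beta_c)$ with $\beta_c-\beta<h_+(x_*-x_1)$, and $h_-\in(0,h_+)$ with $h_-<(\beta_c-\beta)x_2^p$.

Let $h\in[h_-,h_+]$. On $[x_1,x_2]$ we have $f_h\le g+h_+<0=f_h(0)$. For $x\le-x_1$ we have $f_h(x)\le f_h(-x)-2h_-x_1$. On $B$ we have $f_{h_-}\le h_--(\beta_c-\beta)x_2^p<0=f_{h_-}(0)$. On $A$ we have $f_{h_+}\le h_+x_1<h_+x_*-(\beta_c-\beta)\le f_{h_+}(x_*)$. All four gaps are bounded below uniformly in $x$ and $h$, which gives $\kappa$.
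\end{proof}

\subsubsection{Step 2: The two phases of the dilute model}

Let $\mathcal E$ be the random set of hyperedges. Put $T(\bsig)=\sum_{X\in\mathcal E}\sigma_X$ and $x(\bsig)=\frac1n\sum_i\sigma_i$. Uniformly in $\bsig$,
\begin{equation}\label{eq:avg}
\binom np^{-1}\sum_{|X|=p}\sigma_X=x(\bsig)^p+O(1/n)\,.
\end{equation}
Let $\varepsilon=\min(1,\kappa/(4\beta))$, and fix $\gamma$ so large that
\begin{equation}\label{eq:gamma}
\gamma\ge3/\varepsilon^2\qquad\text{and}\qquad J=\beta/\gamma\le(x_2^p-x_1^p)/2\,.
\end{equation}
For fixed $\bsig$, Bernstein's inequality gives $\Prob(|T-\E T|\ge\varepsilon\gamma n)\le2e^{-\varepsilon^2\gamma n/3}\le2e^{-n}$. By \eqref{eq:avg} and a union bound over the $2^n$ configurations, there is an event $G$ of probability $1-o(1)$ on which
\[
|JT(\bsig)-n\beta x(\bsig)^p|\le\kappa n/4+O(1)\qquad\text{for all }\bsig\,.
\]
The all-plus configuration shows that also $|\mathcal E|\le2\gamma n$ on $G$.

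For $S\in\{A,B,C\}$ let $\mathcal Z_S(h)$ be the partition function restricted to $x(\bsig)\in S$. Each attainable value $x$ is taken by $2^ne^{-nr(x)+O(\ln n)}$ configurations. Hence on $G$, uniformly in $h\in[h_-,h_+]$,
\[
\Big|\frac1n\ln\mathcal Z_S(h)-\ln2-\max_Sf_h\Big|\le\frac\kappa4+o(1)\,.
\]
Set $R(h)=\ln(\mathcal Z_B(h)/\mathcal Z_A(h))$. By Lemma~\ref{l:mf}, on $G$ and for large $n$,
\begin{equation}\label{eq:phases}
\mathcal Z_C\le e^{-\kappa n/3}(\mathcal Z_A+\mathcal Z_B)\ \text{ on }[h_-,h_+],\qquad R(h_-)\le-\frac{\kappa n}3,\qquad R(h_+)\ge\frac{\kappa n}3\,.
\end{equation}
The derivative of $R$ is $n$ times the difference between the conditional means of $x(\bsig)$ in $B$ and in $A$. So for every realization
\begin{equation}\label{eq:slope}
(x_2-x_1)\,n\le\frac{dR}{dh}\le2n\,.
\end{equation}
It follows that the smallest median of $R(h)$ is a $2n$-Lipschitz function of $h$. By \eqref{eq:phases} it vanishes at some deterministic $h_n\in[h_-+\kappa/6,\,h_+-\kappa/6]$. Thus
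\begin{equation}\label{eq:median}
\Prob(R(h_n)\le0)\ge\tfrac12\qquad\text{and}\qquad\Prob(R(h_n)\ge0)\ge\tfrac12\,.
\end{equation}

\subsubsection{Step 3: Fluctuations of the transition point}

Let $\rho=\gamma n/\binom np$, $N=\sqrt{\gamma n}/4$ and $\rho_1=N/\binom np$. Form $\tilde{\mathcal E}$ from $\mathcal E$ by adding each absent hyperedge independently with probability $\rho_1$. Then $\tilde{\mathcal E}$ has independent hyperedges of probability $\tilde\rho=\rho+(1-\rho)\rho_1$. The relative entropy of its law with respect to that of $\mathcal E$ is at most
\[
\binom np\frac{(\tilde\rho-\rho)^2}{\rho(1-\rho)}\le\frac{N^2}{\gamma n}=\frac1{16}\,.
\]
By Pinsker's inequality the two laws are at total variation distance less than $1/5$.

Let $\tilde R$ be the analogue of $R$ for $\tilde{\mathcal E}$, and put $U(\bsig)=\sum_{X\in\tilde{\mathcal E}\setminus\mathcal E}\sigma_X$. Write $\la-\ra_S$ for the Gibbs measure of $\mathcal E$ at field $h_n$, conditioned on $x(\bsig)\in S$. Then
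\[
\tilde R(h_n)-R(h_n)=\ln\la e^{JU}\ra_B-\ln\la e^{JU}\ra_A\,.
\]
Fix a realization $\mathcal E$ in $G$, and let $\tilde\E$ denote the average over the added hyperedges. By \eqref{eq:avg} and $|\mathcal E|\le2\gamma n$, we have $\tilde\E U(\bsig)=N(x(\bsig)^p+O(1/n))$.

For the first term, Jensen's inequality gives $\ln\la e^{JU}\ra_B\ge J\la U\ra_B$. The variable $\la U\ra_B$ is a sum of independent terms, with mean at least $N(x_2^p-O(1/n))$ and variance at most $N$. So with probability $1-o(1)$,
\[
\ln\la e^{JU}\ra_B\ge JN\,(x_2^p-o(1))\,.
\]
For the second term we use $e^z-1\le z+z^2$ for $|z|\le1$. If $x(\bsig)\in A$, then
\[
\tilde\E\,e^{JU(\bsig)}\le\exp\Big(\rho_1\sum_{|X|=p,\ X\notin\mathcal E}(e^{J\sigma_X}-1)\Big)\le\exp\big(JN(x_1^p+J+O(1/n))\big).
\]
By Markov's inequality, with probability $1-o(1)$,
\[
\ln\la e^{JU}\ra_A\le JN\,(x_1^p+J+o(1))\,.
\]
These estimates are uniform over $G$. By \eqref{eq:gamma} there is therefore $c_1>0$ such that $\tilde R(h_n)\ge R(h_n)+c_1\sqrt n$ with probability $1-o(1)$. Together with \eqref{eq:median} and the total variation bound, this gives for large $n$
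\begin{equation}\label{eq:high}
\Prob\big(R(h_n)\ge c_1\sqrt n\big)\ge\tfrac12-\tfrac15-o(1)\ge\tfrac14\,.
\end{equation}

Now let
\begin{equation}\label{eq:window}
h\in\Big[h_n-\frac{c_1}{4\sqrt n},\ h_n-\frac{c_1}{8\sqrt n}\Big]\subset[h_-,h_+]\,.
\end{equation}
By \eqref{eq:slope} and \eqref{eq:high}, $R(h)\ge c_1\sqrt n/2$ with probability at least $1/4$. By \eqref{eq:slope} and \eqref{eq:median}, $R(h)\le-(x_2-x_1)c_1\sqrt n/8$ with probability at least $1/2$. On $G$, \eqref{eq:phases} shows that $\la Q_1\ra_h\ge x_2-o(1)$ in the first case and $\la Q_1\ra_h\le x_1+o(1)$ in the second. The variance is half the mean squared difference of two independent copies. Hence for large $n$, throughout the interval \eqref{eq:window},
\begin{equation}\label{eq:varQ1}
\Var(\la Q_1\ra_h)\ge\big(\tfrac18-o(1)\big)(x_2-x_1)^2\ge4\delta^2,\qquad\delta=\frac{x_2-x_1}6\,.
\end{equation}

\subsubsection{Step 4: From the magnetization to all overlaps}

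We use a domination argument for associated variables that goes back to Newman \cite{New}. Let $\phi(x)=(x-\delta)_+$ and $b=1/(k\delta^{k-1})$. Both functions $bx^k\pm\phi(x)$ are non-decreasing on $[0,1]$. By GKS, each $m_i$ lies in $[0,1]$ and is non-decreasing in every coupling. So $b\la Q_k\ra+M_\phi$ and $b\la Q_k\ra-M_\phi$ are non-decreasing in $\bJ$. By the Harris inequality their covariance is non-negative, which means that
\[
b^2\Var(\la Q_k\ra)\ge\Var(M_\phi)\,.
\]
Since $|M_\phi-\la Q_1\ra|\le\delta$, \eqref{eq:varQ1} gives $\Var(M_\phi)\ge\delta^2$. Thus $\Var(\la Q_k\ra_h)\ge k^2\delta^{2k}$ on the interval \eqref{eq:window}, whose length is $c_1/(8\sqrt n)$.\qed

\subsection{Dependence on the number of replicas: Proof of Theorem~\ref{t:lower}(b)}

Let $\xi$ be a uniform random sign, and put $a=\frac32$ and $b=\frac32+\frac12\ln k$. Consider the star
\[
\mathcal H(\bsig)=-\sum_{i=2}^n(a\sigma_1\sigma_i+b\sigma_i)-(J_0+\xi\sqrt n)\,\sigma_1-h\sum_{i=1}^n\sigma_i\,,
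\]
where the constant $J_0$ is chosen below. Condition~\ref{c:var} holds with $C_P=1$, and Condition~\ref{c:pos} holds on $\R$ by FKG.

Given $\sigma_1=\pm1$, the other spins are independent with mean $u_\pm=\tanh(h+b\pm a)$. For $h\in[0,1]$ we have $u_\pm\ge0$ and
\[
\frac2{9k}\le1-u_-=\frac2{ke^{2h}+1}\le\frac2k\,,\qquad1-u_+=\frac2{ke^{2h+6}+1}\le\frac1{200k}\,.
\]
Hence $u_+^k\ge0.995$ and $u_-^k\le e^{-2/9}<0.81$.

The Gibbs log-odds of $\sigma_1=1$ against $\sigma_1=-1$ equal $2\xi\sqrt n+R_0(h)$, where
\[
R_0(h)=2(J_0+h)+(n-1)\ln\frac{\cosh(h+b+a)}{\cosh(h+b-a)}\,.
\]
Choose $J_0$ so that $R_0(0)=0$. On $[0,1]$ we have $0\le R_0'=2+(n-1)(u_+-u_-)\le4n/k$. So $0\le R_0\le\sqrt n$ on the interval $[0,k/(4\sqrt n)]$, which lies in $[0,1]$. On this interval $\sigma_1=\xi$ with Gibbs probability at least $1-e^{-\sqrt n}$, and therefore
\[
|\la Q_k\ra_h-u_\xi^k|\le2ke^{-\sqrt n}+2/n\,.
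\]
For large $n$, uniformly in $k\le\sqrt n$, the two equally likely values of $\la Q_k\ra_h$ thus differ by at least $1/6$. So $\Var(\la Q_k\ra_h)\ge1/144$ on an interval of length $k/(4\sqrt n)$.\qed

\appendix
\section{Standard inequalities}

\subsection{Correlation inequalities}

\emph{GKS} \cite{Gri,KS}. If all couplings and fields are non-negative, then $\la\sigma_X\ra\ge0$ and $\la\sigma_X\sigma_Y\ra\ge\la\sigma_X\ra\la\sigma_Y\ra$ for all $X,Y$.

\smallskip\noindent
\emph{FKG} \cite{FKG}. If the pair couplings are non-negative, the one-body terms are arbitrary and there are no other interactions, then coordinatewise non-decreasing functions of $\bsig$ are non-negatively correlated. This holds more generally whenever $-\mathcal H$ is supermodular, a property which does not depend on the fields.

\smallskip\noindent
\emph{Harris} \cite{Har}. Bounded, coordinatewise non-decreasing functions of independent random variables are non-negatively correlated.

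\subsection{Lipschitz functions of the disorder}\label{app:lip}

The Efron--Stein, Bernstein and Pinsker inequalities can be found in \cite{BLM}. Let $F$ be $1$-Lipschitz, and let $\bJ^{(X)}$ be $\bJ$ with $J_X$ replaced by an independent copy $J_X'$. The Efron--Stein inequality gives
\[
\Var(F)\le\frac12\sum_X\E\big[(F(\bJ)-F(\bJ^{(X)}))^2\big]\le\frac12\sum_X\E\big[(J_X-J_X')^2\big]=\sum_X\Var(J_X)\,,
\]
which proves \eqref{eq:ES}.

\begin{lemma}[Exponential tails]\label{l:light}
Let the $J_X$ be independent and satisfy \eqref{eq:light}. For every $v>0$ there is $c=c(v,\lambda,K)>0$ such that $\Prob(F-\E F\ge vn)\le e^{-cn}$ for all $n$ and all $1$-Lipschitz $F$.
\end{lemma}

\begin{proof}
Reveal the couplings one at a time. Given the earlier ones, the martingale increment of $F$ at $X$ has the form $g(J_X)-\E g(J_X)$ with $g$ $1$-Lipschitz. Let $\theta\in[0,1]$. Jensen's inequality, the symmetry between $J_X$ and $J_X'$, and the power series of $\cosh$ give
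\[
\E\,e^{\theta\lambda(g(J_X)-\E g(J_X))}\le\E\cosh\big(\theta\lambda(J_X-J_X')\big)\le1+\theta^2\big(\E\cosh(\lambda(J_X-J_X'))-1\big).
\]
Multiplying over $X$ yields $\E e^{\theta\lambda(F-\E F)}\le e^{K\theta^2n}$. The probability in the statement is therefore at most $e^{-(\theta\lambda v-K\theta^2)n}$. Take $\theta=\min(1,\lambda v/(2K))$.
\end{proof}

\end{document}
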